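\documentclass[a4paper,11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T^d}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1. #2.-}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Sharp local and global stability of a stochastic neural field with arbitrary connectivity}
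\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary states of a nonlinear Fokker--Planck model for noisy grid cells, with no symmetry assumption on the connectivity kernel. For non-decreasing Lipschitz modulation functions, we prove that an upper bound on the real parts of the Fourier coefficients of the kernel implies uniqueness and global exponential stability. Inhibition and the odd part of the kernel may be arbitrarily strong. The bound is optimal, and it identifies exactly the kernels for which global stability holds for all such functions with a given Lipschitz constant. We then show that local exponential stability in relative entropy is equivalent to an explicit condition on a dispersion relation. Last, we construct travelling waves which show that uniqueness and local stability for every input do not imply global stability.
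\end{abstract}

\section{Introduction}

Neural fields, which go back to Wilson and Cowan \cite{WC} and Amari \cite{A}, are the usual language for the attractor networks believed to generate the firing patterns of grid cells. To quantify how much noise such a network tolerates, Carrillo, Holden and Solem \cite{CHS} introduced a Fokker--Planck version of these models. It was obtained as a mean-field limit in \cite{CCS}, and the survey \cite{CR} situates it among the other PDEs of neuroscience.

The purpose of this article is to find sharp conditions for the stability of its stationary states. For a single population, the model reads
\begin{equation}\label{eq:PDE}
\frac{\partial\rho}{\partial t}=-\frac{\partial}{\partial s}\big[(a-s)\rho\big]+\sigma\frac{\partial^2\rho}{\partial s^2},\qquad \Big(a\rho-\sigma\frac{\partial\rho}{\partial s}\Big)\Big|_{s=0}=0,
\end{equation}
where the \emph{drive} $a$ is given by
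\begin{equation}\label{eq:drive}
a(x,t)=\Phi\big(W\ast\bar\rho(x,t)+B(t)\big),\qquad \bar\rho(x,t)=\int_0^{\infty}s\rho(x,s,t)\,ds.
\end{equation}
Here $\rho(x,\cdot,t)$ is the probability distribution of the activity $s\in\R_+=[0,\infty)$ at the point $x\in\T=\R^d/\Z^d$. Throughout, $\sigma>0$, the kernel $W\in L^2(\T)$ is real, the modulation function $\Phi$ is locally Lipschitz and the input $B$ is continuous. A general relaxation time $\tau_c$ and period $L$ are removed by passing to $L^d\rho(Lx,s,\tau_ct)$ and $W(Lx)$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\T)$, and $\hat W_k=\int_{\T}W(x)e^{-2\pi ik\cdot x}dx$.

For $c\in\R$, let $G_c$ be the probability density on $\R_+$ proportional to $e^{-(s-c)^2/2\sigma}$. Denote its mean by $\mu(c)$, and set
\[
\chi(c)=\mu'(c)=\frac{\operatorname{Var}(G_c)}{\sigma}\in(0,1),\qquad \chi(+\infty)=1 .
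\]
The function $\chi$ increases from $0$ to $1$, and $\chi(0)=1-2/\pi$. For constant $B$, the stationary states are the densities $\rho_\infty(x,\cdot)=G_{c(x)}$ with
\[
c=\Phi(u_\infty),\qquad u_\infty=W\ast\mu(c)+B .
\]
Such a state is \emph{homogeneous} if $c$ is constant.

For kernels which are even in each coordinate, it was shown in \cite{CHS} that a homogeneous state is linearly stable when
\begin{equation}\label{eq:linear}
\Phi'(u_\infty)\,\chi(c)\,\hat W_k<1\qquad\text{for all }k\in\Z^d,
\end{equation}
and the bifurcations which occur at equality were analysed in \cite{CRS1}. The nonlinear problem was taken up by Carrillo, Roux and Solem in \cite{CRS2}, which is our starting point. They construct classical solutions, and prove in \cite[Thm.~1.6]{CRS2} that small perturbations decay exponentially in relative entropy under either of the following hypotheses, in which $M_\infty=\sigma\chi(c)$.
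\begin{itemize}
\item[(H1)] $\|\Phi'\|_\infty\|W\|\sup_xM_\infty^{1/2}<\frac\sigma2\tilde\gamma^{1/2}$, where $\tilde\gamma$ is the infimum of the Poincar\'e constants of the $G_{c(x)}$.
\item[(H2)] $\Phi\in C^2$, $W$ is even in each coordinate, $\rho_\infty$ is homogeneous and, for some $\alpha>0$ and all $g\neq0$ in $L^2(\T)$, $\ \langle\Phi(u_\infty+M_\infty W\ast g)-c,g\rangle<(1-\alpha)\sigma\|g\|^2$.
\end{itemize}
Their result for large data \cite[Cor.~3.5]{CRS2} requires (H1), a bounded drive and a further smallness condition.

We work with the following notion of solution. It allows measures as data, and it includes the classical solutions of \cite{CRS2} (Proposition~\ref{prop:exist}).

\begin{definition}[Solution]\label{def:sol}
An initial condition is a measurable family $\rho^0(x,\cdot)$ of probability measures on $\R_+$ with $\bar\rho^0\in L^2(\T)$. We call $\rho$ a solution on $[0,T)$ if $\bar\rho\in C^0([0,T),L^2(\T))$ and, for each $x$, $\rho(x,\cdot,t)$ is the law of the reflected diffusion
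\begin{equation}\label{eq:SDE}
dX_t=(a(x,t)-X_t)\,dt+\sqrt{2\sigma}\,d\mathsf w_t+d\Lambda_t,\qquad X_t\ge0,\qquad X_0\sim\rho^0(x,\cdot).
\end{equation}
Here $a$ is given by \eqref{eq:drive}, $\mathsf w$ is a Brownian motion, and $\Lambda$ is continuous, non-decreasing and grows only when $X=0$.
\end{definition}

The distance to a stationary state is measured by the relative entropy of \cite{CRS2} and by the Wasserstein distance $\mathcal W_1$:
\[
\cE(t)=\int_{\T}\int_0^{\infty}\Big(\frac{\rho}{\rho_\infty}-1\Big)^2\rho_\infty\,ds\,dx,\qquad
\cD(t)^2=\int_{\T}\mathcal W_1\big(\rho(x,\cdot,t),\rho_\infty(x,\cdot)\big)^2dx .
\]
A $1$-Lipschitz function has variance at most $\sigma$ under $G_c$, so $\|\bar\rho-\bar\rho_\infty\|^2\le\cD^2\le\sigma\cE$.

\begin{definition}[Stability]
A stationary state is
\begin{itemize}
\item locally exponentially stable if, for some $\delta,C,\lambda>0$, $\cE(0)\le\delta$ implies $\cE(t)\le Ce^{-2\lambda t}\cE(0)$ for all $t\ge0$;
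\item globally exponentially stable if for every $R>0$ there are $C>0$ and a rate $\lambda>0$ such that $\cD(0)\le R$ implies $\cD(t)\le Ce^{-\lambda t}\cD(0)$ and $\cE(t)\le Ce^{-2\lambda t}\cE(0)$ for all $t\ge0$;
\item unstable if, for some $\delta>0$, there are solutions with arbitrarily small $\cE(0)$ which reach $\cD(t)\ge\delta$.
\end{itemize}
\end{definition}

Our main result says that \eqref{eq:linear} becomes a condition for global stability, for any kernel, once each factor is replaced by its supremum.

\begin{theorem}[Global stability]\label{thm:global}
Let $\Phi$ be $\ell$-Lipschitz, let $A=\sup\Phi\in(-\infty,+\infty]$, and set
\[
\theta=\ell\,\chi(A)\,\kappa,\qquad
\kappa=\begin{cases}\sup_k\Re\hat W_k&\text{if $\Phi$ is non-decreasing,}\\ \sup_k|\hat W_k|&\text{otherwise.}\end{cases}
\]
\begin{enumerate}
\item If $\theta<1$, there is exactly one stationary state for each constant input $B_\infty$. It is homogeneous, and it is globally exponentially stable with any rate $0<\lambda<\min(\frac12,1-\theta)$. Moreover, there is $C=C(\ell,\|W\|,\theta,\lambda)$ such that every solution, with any input $B(t)$, satisfies
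\begin{equation}\label{eq:ISS}
\cD(t)\le C\Big(e^{-\lambda t}\cD(0)+\sup_{0\le r\le t}e^{-\lambda(t-r)}|B(r)-B_\infty|\Big).
\end{equation}
\item If $\Phi$ is non-decreasing and $\ell\kappa\le1$, there is at most one stationary state for each constant input, and it is globally exponentially stable.
\item These conditions are optimal. If $\ell\Re\hat W_k>1$ for some $k$, then for $\Phi(u)=\ell\max(u,0)$ some constant input has an unstable homogeneous stationary state. If $W$ is even, $A\in\R$ and $\pm\ell\chi(A)\hat W_k>1$ for some $k$, the same holds for $\Phi(u)=\min(\pm\ell u,A)$.
\end{enumerate}
\end{theorem}

In particular, for given $W$, $\ell$ and $\sigma$, the stationary states are globally exponentially stable for all non-decreasing $\ell$-Lipschitz $\Phi$ and all constant inputs \emph{if and only if}
\[
\ell\,\Re\hat W_k\le1\qquad\text{for all }k\in\Z^d .
\]
The second result replaces (H1) and (H2) by a necessary and sufficient condition. For $\Re z>-1$, let
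\begin{equation}\label{eq:H}
H_c(z)=\frac1{1+z}\Big(1-\frac{I(z+2)}{(1+z)I(1)I(z+1)}\Big),\qquad I(\nu)=\int_0^{\infty}v^{\nu-1}e^{-\frac{v^2}2+\frac{cv}{\sqrt\sigma}}\,dv .
\end{equation}

\begin{theorem}[Local stability]\label{thm:local}
Let $B$ be constant. A stationary state which is not homogeneous is never locally exponentially stable. Let $G_c$ be a homogeneous one, and assume that $\Phi$ is differentiable at the point $u_\infty$. Then $G_c$ is locally exponentially stable if and only if
\begin{equation}\label{eq:disp}
\Phi'(u_\infty)\,\hat W_k\,H_c(z)=1
\end{equation}
has no root $(k,z)$ with $\Re z\ge0$. It is unstable if there is a root with $\Re z>0$. The stability condition holds whenever $\Phi'(u_\infty)\chi(c)\Re\hat W_k<1$ for all $k$, and for even $W$ it is equivalent to \eqref{eq:linear}.
\end{theorem}

Together, these theorems contain \cite[Thm.~1.6]{CRS2}; see Remark~\ref{rem:compare}. They suggest a stronger statement, akin to the Kalman conjecture of control theory: that the product of suprema $\ell\chi(A)$ can be replaced by the supremum of the product $\Phi'\chi(\Phi)$. This is false.

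\begin{theorem}[Travelling waves]\label{thm:wave}
For every $\sigma>0$ there are a smooth non-decreasing Lipschitz function $\Phi$ vanishing on $(-\infty,0]$ and a trigonometric polynomial $W$ with $\hat W_0<0$ such that
\[
\sup_u\big[\Phi'(u)\chi(\Phi(u))\big]\ \sup_k\Re\hat W_k<1
\]
and the following holds. For every constant input there is a unique stationary state, and it is locally exponentially stable. For some constant $B>0$ there is also a non-stationary travelling wave.
\end{theorem}

For finite networks without noise, one-sided conditions of this type are classical: see Forti and Tesi \cite{FT}, and Chu, Zhang and Zhang \cite{CZZ} for normal matrices. Those proofs use that the activity is a linear function of the past drive, which fails here because of the boundary at $s=0$. We use instead that the derivative of a reflected path is reset to zero at the boundary, as in \cite{DZ}. This lets us apply an inequality of Popov and Zames--Falb type \cite{ZF} on each excursion, with a history functional in the spirit of Levin \cite{Le}. The factor $\chi(A)$ comes from a Hardy inequality which holds far from equilibrium. The proof of Theorem~\ref{thm:local} follows the Volterra equation approach used by Cormier \cite{Co} for McKean--Vlasov equations with smooth coefficients and no boundary.

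Section~\ref{sec:2} contains the estimates at a fixed point $x$. Section~\ref{sec:3} proves the three theorems and answers the questions raised in \cite[Rem.~3.2, 3.6]{CRS2}. Section~\ref{sec:4} treats the four population model. We do not address the orbital stability of patterns, nor the case $\theta=1$ when $\Phi$ is bounded above or is not non-decreasing.

\section{Representation formulae and dissipation estimates}\label{sec:2}

Let $\mathsf w$ be a two-sided Brownian motion. In this section a \emph{drive} is any measurable function $a:\R\to\R$ which is bounded on each half-line $(-\infty,T]$. We set
\[
Z_{r,t}=\int_r^te^{-(t-v)}\big(a(v)\,dv+\sqrt{2\sigma}\,d\mathsf w_v\big),\qquad-\infty\le r\le t .
\]

\subsection{Equivalence to a reflected diffusion}

Skorokhod's lemma, applied to $e^tX_t$, gives the solution of \eqref{eq:SDE}:
\begin{equation}\label{eq:sko}
X_t=\max\Big(e^{-t}X_0+Z_{0,t},\ \max_{0\le r\le t}Z_{r,t}\Big).
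\end{equation}
Hence two solutions built on the same Brownian motion satisfy
\begin{equation}\label{eq:coupling}
|X_t-X_t'|\le e^{-t}|X_0-X_0'|+\int_0^te^{-(t-r)}|a(r)-a'(r)|\,dr .
\end{equation}

\begin{proposition}\label{prop:exist}
Every initial condition gives a unique maximal solution. It is global if $\int^{\infty}dr/\Phi^*(r)=\infty$, where $\Phi^*(r)=1+\max_{|u|\le r}\Phi(u)_+$, and in particular if $\Phi$ is Lipschitz. The classical solutions constructed in \cite{CRS2} are solutions in the sense of Definition~\ref{def:sol}.
\end{proposition}

\begin{proof}
Given $m\in C^0([0,T],L^2)$, solve \eqref{eq:SDE} with the continuous drive $\Phi(W\ast m+B)$. By \eqref{eq:coupling} and $\|W\ast m\|_\infty\le\|W\|\|m\|$, the map $m\mapsto\E X$ is a contraction on a ball when $T$ is small. The solution can be continued as long as $\|\bar\rho\|$ is bounded. By \eqref{eq:sko},
\[
0\le\bar\rho(t)\le e^{-t}\bar\rho^0+C_\sigma+\int_0^te^{-(t-r)}a_+\,dr .
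\]
So $N(t)=\|W\ast\bar\rho(t)+B(t)\|_\infty$ satisfies $N(t)\le C_T+\|W\|\int_0^t\Phi^*(N(r))\,dr$ for $t\le T$, and Osgood's criterion applies.

Let now $\rho$ be a classical solution and fix $x$. The function $F(s,t)=\int_0^s\rho$ is bounded, vanishes at $s=0$ and solves $\partial_tF=\sigma\partial_{ss}F-(a-s)\partial_sF$. Fix $s,t>0$ and put $\xi_h=e^h(s-Z_{t-h,t})$. By It\^o's formula for the reversed Brownian motion, $F(\xi_h,t-h)$ stopped at the first zero of $\xi$ is a bounded martingale (this is Siegmund's duality \cite{Si}). Therefore
\[
F(s,t)=\Prob\Big(e^{-t}X_0+Z_{0,t}\le s,\ \max_{0\le r\le t}Z_{r,t}<s\Big).
\]
Since $F$ is continuous, \eqref{eq:sko} shows that $F(\cdot,t)$ is the distribution function of $X_t$.
\end{proof}

\subsection{Response of the average to the drive}

It is convenient to start the process at time $-\infty$. We define
\[
X^a_t=\max_{-\infty\le r\le t}Z_{r,t},\qquad \cM[a](t)=\E X^a_t,\qquad \tau_t=\sup\{r\le t:\ X^a_r=0\}.
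\]
The process $X^a$ satisfies \eqref{eq:sko} from any initial time. For a constant drive $c$ it is stationary, with law $G_c$.

We have $Z_{r,t}=e^{-t}(U_t-U_r)$ with $U_r=e^rZ_{-\infty,r}$ and $U_{-\infty}=0$. On a half-line, $Z_{-\infty,r}$ is the sum of a bounded function and a stationary Ornstein--Uhlenbeck process, so $U$ takes negative values at arbitrarily early times. Thus $\tau_t$ is finite, it is the last minimiser of $U$ on $[-\infty,t]$, and $X_t^a=Z_{\tau_t,t}$. For fixed $t$, this minimiser is almost surely unique. Indeed, for rationals $p<q<t$, the difference $\min_{[q,t]}U-\min_{[-\infty,p]}U$ is the sum of the Gaussian variable $U_q-U_p$ and an independent variable, so it is almost surely non-zero.

The response kernel is
\[
K_a(t,r)=e^{-(t-r)}\Prob(\tau_t<r)=e^{-(t-r)}\Prob\big(X^a>0\text{ on }[r,t]\big),\qquad r<t .
\]
For a constant drive we write it $K_c(t-r)$, and we set $K_{+\infty}(h)=e^{-h}$.

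\begin{lemma}\label{lm:kernel}
For $c\le+\infty$ and $0\le\lambda<1$,
\begin{equation}\label{eq:Kint}
\int_0^{\infty}K_c(h)\,dh=\chi(c),\qquad\int_0^{\infty}e^{\lambda h}K_c(h)\,dh\le\frac{\chi(c)}{1-\lambda}.
\end{equation}
Let $c\in\R$. If $a\le A$ and $c\le A$, where $A\le+\infty$, then
\begin{equation}\label{eq:Mlip}
|\cM[a](t)-\mu(c)|\le\int_0^{\infty}K_A(h)\,|a(t-h)-c|\,dh .
\end{equation}
If $|a-c|\le\delta$ on $(-\infty,t]$, then
\begin{equation}\label{eq:Mdiff}
\Big|\cM[a](t)-\mu(c)-\int_0^{\infty}K_c(h)(a(t-h)-c)\,dh\Big|\le\int_0^{\infty}(K_{c+\delta}-K_{c-\delta})(h)\,|a(t-h)-c|\,dh .
\end{equation}
\end{lemma}

\begin{proof}
Use the maximiser for one drive as a competitor for another, and take expectations. This gives
\[
\int_{-\infty}^tK_a(t,r)(a'-a)(r)\,dr\le\cM[a'](t)-\cM[a](t)\le\int_{-\infty}^tK_{a'}(t,r)(a'-a)(r)\,dr .
\]
Moreover, $a\le a'$ implies $X^a\le X^{a'}$ and hence $K_a\le K_{a'}$. These two facts yield \eqref{eq:Mlip} and \eqref{eq:Mdiff}. For constant drives, the first one says that $\int K_c$ is a subgradient of $\mu$ at $c$, so it equals $\chi(c)$. The inequality in \eqref{eq:Kint} follows from the substitution $h'=(1-\lambda)h$, because $e^hK_c(h)$ is non-increasing.
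\end{proof}

For a continuous function $b$, we define the random average
\[
P_t[b]=e^{-(t-\tau_t)}b(\tau_t)+\int_{\tau_t}^te^{-(t-r)}b(r)\,dr .
\]
It is linear and monotone in $b$, with $P_t[1]=1$. A direct computation shows that, for $0\le\lambda<1$,
\begin{equation}\label{eq:Pexp}
|b(r)|\le e^{-\lambda r}\ \text{ for all }r\le t\qquad\Longrightarrow\qquad|P_t[b]|\le\frac{e^{-\lambda t}}{1-\lambda}.
\end{equation}

\begin{lemma}\label{lm:velocity}
Let $a$ be a continuous drive and $X=X^a$. Then $\cM[a]$ is differentiable, and
\begin{equation}\label{eq:velocity}
\frac d{dt}\cM[a](t)=a(t)-\E P_t[a].
\end{equation}
If $f\in C^1(\R_+)$ is bounded with bounded derivative and $f(0)=0$, then
\begin{equation}\label{eq:stein}
\E\big[X_tf(X_t)-\sigma f'(X_t)\big]=\E\big[f(X_t)P_t[a]\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $a^h=a(\cdot+h)$, so that $X_t^{a^h}$ has the law of $X_{t+h}$. The variable $Z_{r,t}$ associated with $a^h$ is differentiable at $h=0$, uniformly in $r\in[-\infty,t]$, with derivative
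\[
a(t)-e^{-(t-r)}a(r)-\int_r^te^{-(t-v)}a(v)\,dv .
\]
The maximiser $\tau_t$ being unique, $h^{-1}(X_t^{a^h}-X_t)$ converges to $a(t)-P_t[a]$, almost surely and boundedly. Hence, for every $\phi\in C^1$ with bounded derivative,
\[
\frac d{dt}\E\phi(X_t)=\E\big[\phi'(X_t)\,(a(t)-P_t[a])\big].
\]
The choice $\phi(s)=s$ gives \eqref{eq:velocity}. If $\phi'=f$, It\^o's formula has no boundary term and the left-hand side equals $\E[(a(t)-X_t)f(X_t)+\sigma f'(X_t)]$. This gives \eqref{eq:stein}.
\end{proof}

We shall use the solution of Stein's equation
\[
f_c(s)=1-G_c(0)\int_0^{\infty}e^{-\frac{v(s-c)}\sigma-\frac{v^2}{2\sigma}}\,dv .
\]
It satisfies $f_c(0)=0$ and $0\le f_c<1$, and $f_c'$ is positive and bounded. Since $\mu(c)=c+\sigma G_c(0)$,
\begin{equation}\label{eq:fc}
(s-c)f_c-\sigma f_c'=s-\mu(c),\qquad(s-c)f_c'-\sigma f_c''=1-f_c,\qquad\int_0^{\infty}f_cG_c\,ds=\chi(c).
\end{equation}
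The second identity is the derivative of the first, and the third follows by integrating the first against $sG_c$. Taking $f=f_c$ in \eqref{eq:stein}, we get
\begin{equation}\label{eq:meanP}
\cM[a](t)-\mu(c)=\E\big[f_c(X_t)\,P_t[a-c]\big].
\end{equation}

\subsection{Dissipation estimates}

The first estimate quantifies the damping caused by the boundary.

\begin{lemma}[Hardy inequality]\label{lm:hardy}
Let $a\le A\le+\infty$ be a continuous drive and $X=X^a$. For every bounded $\phi\in C^1(\R_+)$ with $\phi(0)=0$,
\[
\big(\E\phi(X_t)\big)^2\le\chi(A)\,\E\big[\phi(X_t)^2+\sigma\phi'(X_t)^2\big].
\]
\end{lemma}

\begin{proof}
For $A=+\infty$ this follows from Jensen's inequality. Let $A<+\infty$. By a cut-off, we may assume that $\phi$ has compact support. Put $f=f_A$ and $\psi=\phi^2/(f+\eps)$ with $\eps>0$; all functions below are evaluated at $X_t$. We apply \eqref{eq:stein} to the non-negative function $\psi f'$. Since $P_t[a]\le A$, the second identity in \eqref{eq:fc} gives
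\[
0\ge\E\big[(X_t-A)\psi f'-\sigma(\psi f')'\big]=\E\big[\psi(1-f)-\sigma\psi'f'\big].
\]
Now $\psi f\le\phi^2$ and $\psi'f'=\phi'^2-\big(\phi'-\phi f'/(f+\eps)\big)^2\le\phi'^2$. Hence $\E\psi\le\E[\phi^2+\sigma\phi'^2]$. By the Cauchy--Schwarz inequality, $(\E\phi)^2\le\E[f+\eps]\,\E\psi$. Finally, $f$ is increasing and $X_t\le X_t^A$, so $\E f\le\chi(A)$ by \eqref{eq:fc}. We let $\eps\to0$.
\end{proof}

\begin{proposition}\label{prop:coercive}
Let $a\le A\le+\infty$ be a continuous drive which is constant on $(-\infty,0]$. Let $0\le\lambda<1$, $b\in L^2(0,T)$ and $y(t)=\int_0^tK_a(t,r)b(r)\,dr$. Then
\begin{equation}\label{eq:coercive}
\int_0^Te^{2\lambda t}\,y\,b\,dt\ge\frac{1-\lambda}{\chi(A)}\int_0^Te^{2\lambda t}\,y^2\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Let $\cK$ be the operator on $L^2(0,T)$ with kernel $e^{\lambda(t-r)}K_a(t,r)\mathbf 1_{r<t}$, and let $\eta=(1-\lambda)/\chi(A)$. Expanding the square shows that \eqref{eq:coercive} holds for all $b$ if and only if $\mathrm{Id}-2\eta\cK$ has norm at most $1$. It is therefore enough to prove the adjoint inequality
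\begin{equation}\label{eq:adjoint}
\int_0^Tg\,\cK^*g\,dr\ge\eta\int_0^T(\cK^*g)^2\,dr,\qquad g\in C_c^\infty(0,T).
\end{equation}
We may also assume that $a$ is smooth. Indeed, its mollifications are at most $A$ and converge uniformly on $(-\infty,T]$. By uniqueness of the maximiser, the corresponding times $\tau_t$ converge almost surely. So the kernels converge boundedly almost everywhere, and the operators converge in norm.

Let $X=X^a$, let $\zeta_r$ be its first zero after time $r$, and define the bounded function
\[
\phi(s,r)=\E\Big[\int_r^{T\wedge\zeta_r}e^{-(1-\lambda)(t-r)}g(t)\,dt\ \Big|\ X_r=s\Big].
\]
As $\{\tau_t<r\}=\{\zeta_r>t\}$, we have $\cK^*g(r)=\E\phi(X_r,r)$. Moreover, $\phi\in C^{2,1}(\R_+\times[0,T])$ and
\[
\partial_r\phi+\sigma\partial_{ss}\phi+(a-s)\partial_s\phi-(1-\lambda)\phi+g=0,\qquad\phi(0,r)=\phi(s,T)=0 .
\]
To see this, solve the same equation for $s\in(0,R)$ with zero boundary values. By the Feynman--Kac formula these solutions converge boundedly to $\phi$ as $R\to\infty$, and the local Schauder estimates up to the boundary \cite{Fr} give the regularity.

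We apply It\^o's formula to $\frac12\phi(X_r,r)^2$, stopped when $X$ reaches $R$, and let $R\to\infty$. The reflection term vanishes because $\phi(0,r)=0$. We obtain
\[
\int_0^Tg(r)\,\E\phi(X_r,r)\,dr=\frac12\E\phi(X_0,0)^2+\int_0^T\E\big[(1-\lambda)\phi^2+\sigma(\partial_s\phi)^2\big](X_r,r)\,dr .
\]
By Lemma~\ref{lm:hardy}, the last integrand is at least $\eta\,(\E\phi(X_r,r))^2$. This proves \eqref{eq:adjoint}.
\end{proof}

The next estimate exploits the monotonicity of $\Phi$. The drive which defines the times $\tau_t$ need not be related to the function $v$ below, and we will use this freedom.

\begin{lemma}\label{lm:excursion}
Let $\Phi$ be non-decreasing and $\ell$-Lipschitz, and set
\[
q(u,u')=\int_{u'}^u\big(\Phi(z)-\Phi(u')\big)\big(\ell-\Phi'(z)\big)\,dz\ \ge0 .
\]
Let $a$ be a drive, and let $v$ be locally Lipschitz on $\R$ and constant on $(-\infty,0]$. Put
\[
\alpha=\Phi(v),\qquad\omega=\ell v-\alpha,\qquad y(t)=\alpha(t)-\E P_t[\alpha],\qquad Q_t=P_t\big[q(v(t),v(\cdot))\big]\ge0 .
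\]
Then $y(t)=\int_0^tK_a(t,r)\dot\alpha(r)\,dr$ for $t\ge0$. For $0\le\lambda\le\frac12$ and $T>0$,
\begin{align}
\int_0^Te^{2\lambda t}\,y\,\dot\omega\,dt&\ge(1-2\lambda)\int_0^Te^{2\lambda t}\,\E Q_t\,dt\ \ge0,\label{eq:exc1}\\
\int_0^Ty\,\dot\alpha\,dt&\ge\frac12y(T)^2+\int_0^Ty^2\,dt .\label{eq:exc2}
\end{align}
\end{lemma}

\begin{proof}
An integration by parts gives
\[
Y_t:=\alpha(t)-P_t[\alpha]=\int_{\tau_t}^te^{-(t-r)}\dot\alpha(r)\,dr,
\]
and the formula for $y=\E Y$ follows. Next,
\[
q(u,u')=\ell\int_{u'}^u\big(\Phi(z)-\Phi(u')\big)dz-\frac12\big(\Phi(u)-\Phi(u')\big)^2 .
\]
Hence $\frac d{dt}q(v(t),u')=(\alpha(t)-\Phi(u'))\,\dot\omega(t)$ for all $u'$, at every time where $v$ and $\alpha$ are differentiable.

Fix a path. Where $X^a_t=0$, we have $\tau_t=t$ and $Y_t=Q_t=0$. On each component of $\{t\in(0,T):X^a_t>0\}$ the time $\tau_t$ is constant, so $Y$ and $Q$ are Lipschitz, with $\dot Q=-Q+Y\dot\omega$ and $\dot Y=-Y+\dot\alpha$. Equivalently,
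\[
\frac d{dt}\big(e^{2\lambda t}Q_t\big)=e^{2\lambda t}\big(Y_t\dot\omega-(1-2\lambda)Q_t\big),\qquad\frac d{dt}\frac{Y_t^2}2=Y_t\dot\alpha-Y_t^2 .
\]
Both $Y$ and $Q$ tend to $0$ at the left end of the component. This is also true if the left end is $t=0$, because $v$ is constant in the past. We integrate over each component and sum. The terms at the right ends are non-negative, and in the second identity they include $Y_T^2/2$. Taking expectations, and using Jensen's inequality for \eqref{eq:exc2}, concludes the proof.
\end{proof}

\subsection{From the drive to the relative entropy}

\begin{lemma}\label{lm:entropy}
Let $0<\lambda<1$, and let $\rho$ be a solution such that $\|a(\cdot,t)-c\|_\infty\le be^{-\lambda t}$ on $[0,T]$, for constants $b$ and $c$. Then the distances to $G_c$ satisfy, on $[0,T]$ and with $C=C(\lambda,\sigma)$,
\[
\cD(t)\le e^{-\lambda t}\Big(\cD(0)+\frac b{1-\lambda}\Big),\qquad\cE(t)\le Ce^{Cb^2}e^{-2\lambda t}\big(\cE(0)+b^2\big).
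\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:coupling}. For the second one, fix $x$, an integer $n\ge0$ and $t\in[n,n+1]$. Let $S$ and $S^c$ be the transition operators from time $n$ to time $t$ for the drives $a$ and $c$. By Girsanov's theorem, $S\phi(s)=\E_s[\Gamma\phi(X_t)]$, where $X$ has drive $c$ and starts from $s$, $\E_s\Gamma=1$, and $\E_s\Gamma^2=\exp\big(\frac1{2\sigma}\int_n^t(a-c)^2\big)$. The Cauchy--Schwarz inequality gives
\[
|S\phi-S^c\phi|^2\le\delta_n^2\,S^c(\phi^2),\qquad\delta_n=\frac{be^{-\lambda n}}{\sqrt{2\sigma}}\exp\Big(\frac{b^2e^{-2\lambda n}}{4\sigma}\Big).
\]
Since $G_c$ is invariant for $S^c$, the operator $S-S^c$ and its adjoint have norm at most $\delta_n$ on $L^2(G_c)$.

By the Poincar\'e inequality $\operatorname{Var}_{G_c}\phi\le\sigma\int\phi'^2G_c$ (see \cite{BGL}), the self-adjoint operator $S^c$ contracts functions of mean zero by the factor $e^{-(t-n)}$. Thus $E(t)=\|\rho(x,\cdot,t)/G_c-1\|_{L^2(G_c)}$ satisfies
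\[
E(t)\le\big(e^{-(t-n)}+\delta_n\big)E(n)+\delta_n .
\]
As $\prod_n(1+e\delta_n)\le Ce^{Cb^2}$, iteration yields $E(t)\le Ce^{Cb^2}e^{-\lambda t}(E(0)+b)$. We square this and integrate in $x$.
\end{proof}

\section{Stability of stationary states}\label{sec:3}

Since $\hat W_k\to0$, we have $\kappa\ge0$. By Parseval's identity, $\langle W\ast g,g\rangle\le\kappa\|g\|^2$ for real $g$, and $\|W\ast g\|\le\kappa\|g\|$ when $\kappa=\sup_k|\hat W_k|$. For functions of $(x,t)$ we write
\[
\|g\|_\lambda^2=\int_0^Te^{2\lambda t}\|g(t)\|^2\,dt .
\]
Constants denoted by $C$ never depend on $T$ or on the solution.

\subsection{Global stability below the threshold}

\begin{lemma}\label{lm:static}
Assume that $F=\mu\circ\Phi$ is $\ell_F$-Lipschitz with $\ell_F\kappa<1$. Then each constant input $B_\infty$ has exactly one stationary state. It is homogeneous, equal to $G_c$ say, and for all $m\in L^2(\T)$,
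\begin{equation}\label{eq:static}
\|m-\mu(c)\|\le\Big(1+\frac{\ell_F\|W\|}{1-\ell_F\kappa}\Big)\,\|m-F(W\ast m+B_\infty)\| .
\end{equation}
\end{lemma}

\begin{proof}
The map $u\mapsto u-\hat W_0F(u)$ has slope at least $1-\ell_F\kappa$. So it takes the value $B_\infty$ at some $u_\infty$, and $c=\Phi(u_\infty)$ gives a homogeneous state. Write $m-\mu(c)=g+r$ with $g=F(W\ast m+B_\infty)-F(u_\infty)$, so that $r$ is the residual in \eqref{eq:static}. If $\Phi$ is non-decreasing, then $\|g\|^2\le\ell_F\langle g,W\ast(g+r)\rangle$. Otherwise we use $\|g\|\le\ell_F\|W\ast(g+r)\|$. In both cases $(1-\ell_F\kappa)\|g\|\le\ell_F\|W\|\|r\|$. This proves \eqref{eq:static}, which implies uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}, part 1]
Lemma~\ref{lm:static} applies with $\ell_F=\ell\chi(A)$ and provides the stationary state $G_c$. Let $\rho$ be a solution, fix $T>0$, and set
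\[
N=\cD(0)+\sup_{0\le r\le T}e^{\lambda r}|B(r)-B_\infty| .
\]
We are going to prove that
\begin{equation}\label{eq:goal}
\|a(\cdot,T)-c\|_\infty\le CNe^{-\lambda T}.
\end{equation}
Since $N$ is non-decreasing in $T$ and $\cD(0)^2\le\sigma\cE(0)$, Lemma~\ref{lm:entropy} then gives all the claims.

\step{1}{Remove the initial condition}
Extend the drive by $a(x,t)=a(x,0)$ for $t<0$, and define
\[
m(x,\cdot)=\cM[a(x,\cdot)],\qquad v=W\ast m+B_\infty,\qquad\alpha=\Phi(v),\qquad\eps=a-\alpha .
\]
These functions are continuous, and constant in time for $t\le0$. We have $\|a(\cdot,0)-c\|_\infty\le CN$ and $\mathcal W_1(G_{c'},G_c)\le|c'-c|$. So \eqref{eq:coupling} gives $\|\bar\rho(t)-m(t)\|\le CNe^{-t}$ for $t\ge0$. Consequently,
\begin{equation}\label{eq:eps}
\|\eps(\cdot,t)\|_\infty\le CNe^{-\lambda t}\qquad\text{for all }t\le T .
\end{equation}
To obtain \eqref{eq:goal}, it now suffices to prove that $\|m(T)-\mu(c)\|\le CNe^{-\lambda T}$.

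\step{2}{The case $\kappa=\sup_k|\hat W_k|$}
The number $J=\sup_{t\le T}e^{\lambda t}\|m(t)-\mu(c)\|$ is finite, and $\|a(t)-c\|\le(\ell\kappa J+CN)e^{-\lambda t}$ for $t\le T$. By \eqref{eq:Mlip} and \eqref{eq:Kint}, $J\le\frac\theta{1-\lambda}J+CN$. Hence $J\le CN$, as required. From now on $\Phi$ is non-decreasing.

\step{3}{Decay of the velocity}
By \eqref{eq:velocity}, $m$ and $v$ are locally Lipschitz in time, uniformly in $x$, and
\begin{equation}\label{eq:split}
\partial_tm=y+\tilde y,\qquad y=\alpha-\E P_t[\alpha],\qquad\tilde y=\eps-\E P_t[\eps].
\end{equation}
By \eqref{eq:Pexp} and \eqref{eq:eps}, $\|\tilde y(t)\|_\infty\le CNe^{-\lambda t}$. Fix $\nu$ with $\lambda<\nu<\min(\frac12,1-\theta)$, so that $\|\tilde y\|_\nu\le CNe^{(\nu-\lambda)T}$.

At each $x$, we add \eqref{eq:coercive} with $b=\partial_t\alpha$ to \eqref{eq:exc1}, both with exponent $\nu$, and we integrate in $x$. Since $\partial_t\alpha+\partial_t\omega=\ell\,W\ast\partial_tm$, we find
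\[
\frac{1-\nu}{\chi(A)}\|y\|_\nu^2\le\ell\int_0^Te^{2\nu t}\langle y,W\ast(y+\tilde y)\rangle\,dt\le\ell\kappa\|y\|_\nu^2+\ell\|W\|\,\|y\|_\nu\|\tilde y\|_\nu .
\]
Thus $(1-\nu-\theta)\|y\|_\nu\le\ell\|W\|\|\tilde y\|_\nu$, and therefore
\begin{equation}\label{eq:speed}
\|\partial_t\alpha\|_\nu\le\ell\|W\|\,\|\partial_tm\|_\nu\le CNe^{(\nu-\lambda)T}.
\end{equation}

\step{4}{A slow solution is close to the stationary state}
At each $x$, we apply \eqref{eq:Mlip} with the constant $\alpha(x,T)$ in place of $c$. Since $\mu(\alpha)=F(v)$,
\begin{align*}
|m(T)-F(v(T))|&\le\int_{-\infty}^Te^{-(T-r)}\big(|\alpha(r)-\alpha(T)|+|\eps(r)|\big)\,dr\\
&\le\int_0^Te^{-(T-r)}|\partial_t\alpha(r)|\,dr+CNe^{-\lambda T}.
\end{align*}
The last integral has $L^2(\T)$ norm at most $Ce^{-\nu T}\|\partial_t\alpha\|_\nu$, which is at most $CNe^{-\lambda T}$ by \eqref{eq:speed}. Then \eqref{eq:static} gives $\|m(T)-\mu(c)\|\le CNe^{-\lambda T}$.
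\end{proof}

\subsection{The critical case}

\begin{proof}[Proof of Theorem~\ref{thm:global}, part 2]
For every finite $A'$, the function $\min(\Phi,A')$ satisfies the hypothesis of part 1, because $\chi(A')<1$. Stationary states have bounded drives, so there is at most one, and it is homogeneous. Call it $G_c$. We will show that every solution satisfies
\begin{equation}\label{eq:bounded}
\sup_{t\ge0}\|a(\cdot,t)-c\|_\infty\le C\,\cD(0).
\end{equation}
Solutions with $\cD(0)\le R$ then solve the equation with $\min(\Phi,c+CR)$ in place of $\Phi$, and part 1 concludes.

We keep the notation of the previous proof, with $\lambda=\frac12$ and $N=\cD(0)$. Its Step 1, the decomposition \eqref{eq:split} and the bound on $\|\tilde y(t)\|_\infty$ did not use $\theta<1$.

\step{1}{The total dissipation is finite}
We add \eqref{eq:exc2} to \eqref{eq:exc1} with exponent $0$, and integrate in $x$. As $\ell\kappa\le1$,
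\[
\frac12\|y(T)\|^2+\int_0^T\!\!\int_{\T}\E Q_t\,dx\,dt\le\ell\int_0^T\langle y,W\ast\tilde y\rangle\,dt\le CN\sup_{t\le T}\|y(t)\| .
\]
This holds for all $T$. Hence $\|y(t)\|\le CN$ and
\begin{equation}\label{eq:Qfinite}
\int_0^{\infty}\!\!\int_{\T}\E Q_t\,dx\,dt\le CN^2 .
\end{equation}

\step{2}{A pointwise inequality}
Let $n=m-\mu(c)$ and $\omega_\infty=\ell u_\infty-c$. For all $u,u'\in\R$,
\[
-\big(\ell u-\Phi(u)-\omega_\infty\big)\big(\Phi(u')-c\big)\le q(u,u').
\]
Indeed, if $u$ and $u'$ are on the same side of $u_\infty$, the left-hand side is non-positive. Otherwise, keep only the part of the integral defining $q$ which lies between $u_\infty$ and $u$; there, $|\Phi(z)-\Phi(u')|\ge|c-\Phi(u')|$.

Taking $u=v(t)$, $u'=v(\cdot)$ and applying $P_t$, we get $-(\omega(t)-\omega_\infty)P_t[\alpha-c]\le Q_t$. Since $0\le f_c\le1$ and $Q_t\ge0$, it follows from \eqref{eq:meanP}, \eqref{eq:Pexp} and \eqref{eq:eps} that
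\begin{equation}\label{eq:pointwise}
-(\omega-\omega_\infty)\,n\le\E Q_t+CNe^{-t/2}\,|\omega-\omega_\infty| .
\end{equation}

\step{3}{Bound for the solution}
Let $V(t)=\int_{\T}\E(X_t^{a(x,\cdot)}-X_t^c)^2dx$. Then $\|n\|^2\le V$ and $V(0)\le CN^2$. The difference $X^a-X^c$ has finite variation, and the reflection terms can only decrease its square. Hence
\[
V(T)\le V(0)+2\int_0^T\big(\langle a-c,n\rangle-V\big)\,dt .
\]
We write $a-c=\eps+\ell\,W\ast n-(\omega-\omega_\infty)$. Here $\ell\langle W\ast n,n\rangle\le V$ and $|\omega-\omega_\infty|\le\ell|W\ast n|\le C\sqrt V$. With \eqref{eq:eps}, \eqref{eq:Qfinite} and \eqref{eq:pointwise}, this gives
\[
V(T)\le CN^2+CN\int_0^Te^{-t/2}\sqrt{V(t)}\,dt .
\]
So $V\le CN^2$, and \eqref{eq:bounded} follows from $|a-c|\le|\eps|+\ell\|W\|\|n\|$.
\end{proof}

\subsection{A necessary and sufficient condition for local stability}

\begin{lemma}\label{lm:H}
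There is a probability measure $\varpi$ on $[1,\infty)$ such that $K_c(h)=\int e^{-ph}\varpi(dp)$. For $\Re z>-1$,
\begin{equation}\label{eq:Hprop}
H_c(z)=\int_0^{\infty}e^{-zh}K_c(h)\,dh=\int\frac{\varpi(dp)}{z+p},\qquad\Re\frac1{H_c(z)}\ge\frac1{H_c(\Re z)} .
\end{equation}
In particular, $H_c(0)=\chi(c)$ and $|H_c(z)|\le|1+z|^{-1}$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the first zero of $X^c$ after time $0$. Then $e^hK_c(h)=\Prob(\zeta>h)=\int(S^0_h1)\,G_c\,ds$, where $S^0_h$ is the semigroup of the process killed at $0$. This is a self-adjoint contraction semigroup on $L^2(G_c)$, so the spectral theorem provides $\varpi$.

With $\nu=1+z$, the Laplace transform of $K_c$ is $(1-\E e^{-\nu\zeta})/\nu$. The bounded function
\[
\psi(s)=\int_0^\infty v^{\nu-1}e^{-\frac{v^2}2-\frac{v(s-c)}{\sqrt\sigma}}dv
\]
solves $\sigma(G_c\psi')'=\nu G_c\psi$. Therefore $\psi(s)=\psi(0)\,\E[e^{-\nu\zeta}\mid X_0=s]$, and in particular $\psi(0)=I(\nu)\neq0$. Integrating against $G_c$ and using $\sqrt\sigma\,G_c(0)=1/I(1)$, we obtain
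\[
\E e^{-\nu\zeta}=-\frac{\sigma G_c(0)\psi'(0)}{\nu\psi(0)}=\frac{I(\nu+1)}{\nu I(1)I(\nu)} .
\]
So the Laplace transform is \eqref{eq:H}. Last, $\Re H_c(z)>0$ and, by the Cauchy--Schwarz inequality,
\[
|H_c(z)|^2\le\int\frac{\varpi(dp)}{\Re z+p}\int\frac{\Re z+p}{|z+p|^2}\,\varpi(dp)=H_c(\Re z)\,\Re H_c(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
If the continuous function $c(x)$ is not constant, its translates give other stationary states with arbitrarily small relative entropy. This proves the first claim.

Let now $c$ be constant, and put $n=\bar\rho-\mu(c)$. We only consider solutions while $\|n\|$ is small. So we may modify $\Phi$ away from $u_\infty$ and assume that it is $\ell$-Lipschitz. Set
\[
\Delta_k(z)=1-\Phi'(u_\infty)\hat W_kH_c(z).
\]
Recall that $\hat W_k\to0$ and $|H_c(z)|\le|1+z|^{-1}$. Hence, for each $\lambda<1$, there are finitely many roots $(k,z)$ with $\Re z\ge-\lambda$. If the half-plane $\Re z\ge-\lambda$, or the line $\Re z=-\lambda$, contains no root, then $|\Delta_k|$ is bounded below on it, uniformly in $k$.

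\step{1}{A Volterra equation}
Suppose that $\|n(t)\|\le\delta$ on $[0,T]$. Below, $o(1)$ refers to the limit $\delta\to0$, and $\star$ is convolution in time over $[0,t]$. We have $|a-c|\le\delta':=(1+\ell\|W\|)\delta$ and
\[
|a-c-\Phi'(u_\infty)W\ast n|\le o(1)\,|W\ast n| .
\]
Extend $a$ by $c$ to negative times and let $g=\bar\rho-\cM[a]$. By \eqref{eq:coupling}, $\|g(t)\|\le e^{-t}\cD(0)$. By \eqref{eq:Mdiff},
\begin{equation}\label{eq:volterra}
n=\Phi'(u_\infty)\,K_c\star(W\ast n)+g+r,\qquad\|r(t)\|\le(\eta_\delta\star\|n\|)(t),
\end{equation}
where $\eta_\delta(h)=C(K_{c+\delta'}-K_{c-\delta'})(h)+o(1)e^{-h}$. Now $0\le\eta_\delta\le Ce^{-h}$, and $\int\eta_\delta=o(1)$ by \eqref{eq:Kint} and the continuity of $\chi$. So $\int e^{\lambda h}\eta_\delta\,dh=o(1)$ for each fixed $\lambda<1$, and $\|r\|_\lambda\le o(1)\|n\|_\lambda$.

\step{2}{Sufficiency}
If there is no root with $\Re z\ge0$, there is none with $\Re z\ge-\lambda$ for some $\lambda\in(0,1)$. Extend $g+r$ by zero after time $T$, and solve the linear equation \eqref{eq:volterra} by Fourier series in $x$ and Laplace transform in $t$. The functions $1/\Delta_k$ are holomorphic and uniformly bounded in $\Re z>-\lambda$. The Paley--Wiener theorem and uniqueness for Volterra equations give $\|n\|_\lambda\le C\|g+r\|_\lambda$. For $\delta$ small enough, it follows that $\|n\|_\lambda\le C\cD(0)$. Then, by \eqref{eq:coupling},
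\[
\|n(t)\|\le e^{-t}\cD(0)+\ell\|W\|\int_0^te^{-(t-h)}\|n(h)\|\,dh\le C\,\cD(0)\,e^{-\lambda t}\qquad\text{on }[0,T].
\]
If $C\cD(0)<\delta$, a continuity argument extends this bound to all times. Thus $\|a(\cdot,t)-c\|_\infty\le C\cD(0)e^{-\lambda t}$, and Lemma~\ref{lm:entropy} gives local exponential stability with rate $\lambda$.

\step{3}{Necessity}
Let $(k,z_0)$ be a root. Let $\lambda<1$, of either sign, be such that $\Re z_0>-\lambda$ and the line $\Re z=-\lambda$ contains no root. Consider the data
\[
\rho^0(x,\cdot)=G_{c+\epsilon\cos(2\pi k\cdot x)},\qquad0<\epsilon\le\delta,
\]
for which $\cE(0)=O(\epsilon^2)$. We claim that, if $\delta$ is small enough, the solution cannot satisfy both
\begin{equation}\label{eq:both}
\sup_{t\ge0}\|n(t)\|\le\delta\qquad\text{and}\qquad\|n\|_\lambda<\infty\ \text{ with }T=\infty .
\end{equation}

Assume \eqref{eq:both}. This time we extend $a$ to negative times by $c+\epsilon\cos(2\pi k\cdot x)$, so that $\bar\rho=\cM[a]$. By \eqref{eq:Mdiff}, the equation in \eqref{eq:volterra} holds with
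\[
g=\epsilon\cos(2\pi k\cdot x)\int_t^{\infty}K_c,\qquad\|r(t)\|\le(\eta_\delta\star\|n\|)(t)+\epsilon\int_t^{\infty}\eta_\delta .
\]
Hence $\|r\|_\lambda\le o(1)(\|n\|_\lambda+\epsilon)$. Plancherel's identity on the line $\Re z=-\lambda$ gives $\|n\|_\lambda\le C(\epsilon+\|r\|_\lambda)$. Together, these yield $\|r\|_\lambda\le o(1)\epsilon$.

We now take the Laplace transform of the $k$-th Fourier coefficient of the equation at $z_0$. The terms containing $n$ cancel, because $\Delta_k(z_0)=0$. What remains is
\[
\frac\epsilon2\,\Big|\int\frac{\varpi(dp)}{p\,(z_0+p)}\Big|\le C\|r\|_\lambda\le o(1)\,\epsilon .
\]
The integral has positive real part, so this is impossible for small $\delta$. The claim is proved.

If $\Re z_0>0$, we choose $\lambda<0$. The second condition in \eqref{eq:both} then follows from the first, so $G_c$ is unstable. If $\Re z_0=0$, local exponential stability would imply \eqref{eq:both} for small $\lambda>0$ and small $\epsilon$, so it fails.

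\step{4}{Explicit conditions}
By \eqref{eq:Hprop}, $\Re(1/H_c(z))\ge1/\chi(c)$ when $\Re z\ge0$. So there is no root in this half-plane if $\Phi'(u_\infty)\chi(c)\Re\hat W_k<1$ for all $k$. If $W$ is even, the $\hat W_k$ are real, and $H_c$ decreases from $\chi(c)$ to $0$ on $[0,\infty)$. So there is a root $z\ge0$ as soon as \eqref{eq:linear} fails.
\end{proof}

\begin{remark}[Comparison with \cite{CRS2}]\label{rem:compare}
Testing (H2) with $g=\epsilon\cos(2\pi k\cdot x)$ and letting $\epsilon\to0$ gives \eqref{eq:linear}, so Theorem~\ref{thm:local} applies. Under (H1), testing the Poincar\'e inequality with the function $s$ gives $\tilde\gamma\sup_xM_\infty\le1$, and hence $\ell\|W\|\chi(\max c)<\frac12$. As $|\hat W_k|\le\|W\|$, Theorem~\ref{thm:global} applies to $\min(\Phi,A')$ with $A'$ slightly larger than $\max c$. By \eqref{eq:goal}, small perturbations never reach the truncation. This recovers both cases of \cite[Thm.~1.6]{CRS2}.

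Two questions are asked in \cite[Rem.~3.2]{CRS2}. The first is whether $\ell\|W\|<\frac12$ implies uniqueness of the stationary state. It does, since then $\theta<\frac12$. The second is whether a state with $\ell\|W\|\chi(\max c)^{1/2}<\frac12$ can coexist with others. If $\Phi\ge0$ it cannot, because $\chi(0)>\frac14$ forces $\theta<1$. In general it can. For $\Phi(u)=u$, $W\equiv2$ and $B\to-\infty$, the equation $c-2\mu(c)=B$ has two solutions, and $\chi(c)\to0$ for the smaller one.
\end{remark}

\subsection{Optimality and travelling waves}

\begin{proof}[Proof of Theorem~\ref{thm:global}, part 3]
For any $u_\infty$, the state $G_c$ with $c=\Phi(u_\infty)$ is stationary for the input $B=u_\infty-\hat W_0\mu(c)$. For $\Phi(u)=\ell\max(u,0)$, we let $u_\infty\to+\infty$. Since $K_c(h)\le e^{-h}$ and $\int K_c\to1$, we have $H_c(z)\to1/(1+z)$ locally uniformly in $\Re z>-1$. By Hurwitz's theorem, \eqref{eq:disp} has a root which tends to $\ell\hat W_k-1$. Its real part is eventually positive, so $G_c$ is unstable by Theorem~\ref{thm:local}. For $\Phi(u)=\min(\pm\ell u,A)$, we choose $c<A$ with $\pm\ell\chi(c)\hat W_k>1$. Then \eqref{eq:disp} has a root $z>0$.
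\end{proof}

\begin{remark}[The rate]
Let $\theta<1$. If $\Phi$ is differentiable at $u_\infty$, then \eqref{eq:Kint} and \eqref{eq:Hprop} exclude roots with $\Re z>\theta-1$. By Step 2 of the proof of Theorem~\ref{thm:local}, global exponential stability then holds with every rate $\lambda<1-\theta$. For $\Phi(u)=\ell\max(u,0)$ and $\theta>0$, the roots found above and Step 3 show that no rate larger than $1-\theta$ is valid for all inputs. We do not know whether the restriction $\lambda<\frac12$ is needed when $\Phi$ is only Lipschitz.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
We prescribe a periodic drive, compute the response, and choose the kernel which closes the loop.

\step{1}{The modulation function}
As $\chi(0)<\frac12$, there is $u_1>0$ with $\chi(2u_1)\le\frac12$. Take a smooth $\Phi$ which vanishes on $(-\infty,0]$, and whose derivative rises quickly from $0$ to $2$, then decreases, and equals $1$ on $[u_1,\infty)$. If the rise is quick enough, $p(u)=\int_u^\infty(\Phi'-1)$ is non-negative on $\R_+$ and $p(0)>0$. We then have
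\[
\Phi'\chi(\Phi)\le1\ \text{ on }\R,\qquad\Phi(u)=u+p(0)-p(u)\ \text{ for }u\ge0,\qquad p=0\ \text{ on }[u_1,\infty).
\]

\step{2}{The response to a large oscillation}
Let $a(t)=\Phi(R+R\cos t)$ with $R$ large, and $m=\cM[a]$. Both are $2\pi$-periodic; let $\hat a_j$ and $\hat m_j$ be their Fourier coefficients. We have
\[
\hat a_1=\frac R2+p_R,\qquad p_R=-\frac1{2\pi}\int_0^{2\pi}p(R+R\cos t)\cos t\,dt .
\]
The function $p(R+R\cos t)$ is non-negative, is supported near $t=\pi$, and exceeds $p(0)/2$ on an interval of length comparable to $R^{-1/2}$. So $c_0R^{-1/2}\le p_R\le C$ for some $c_0>0$.

Write $Z_{-\infty,t}=m^\circ(t)+\xi_t$, where $\xi$ is a centred stationary Ornstein--Uhlenbeck process and
\[
m^\circ(t)=\int_0^\infty e^{-h}a(t-h)\,dh\ge R\big(1-2^{-1/2}\big)-C\ge\frac R4 .
\]
Since $Z_{r,t}=Z_{-\infty,t}-e^{-(t-r)}Z_{-\infty,r}$,
\[
0\le X^a_t-Z_{-\infty,t}\le\sup_{r\le t}e^{-(t-r)}\Big(|\xi_r|-\frac R4\Big)_+\le\frac1R\sum_{j\ge0}e^{-j}\sup_{[t-j-1,t-j]}\xi^2 .
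\]
Hence $0\le m-m^\circ\le C/R$, and $(1+i)\hat m_1=R/2+p_R+O(R^{-1})$. The number $w=R/(2\hat m_1)$ therefore satisfies
\[
\Re w=1-\frac{2p_R}R+O(R^{-2})<1\qquad\text{for $R$ large enough.}
\]

\step{3}{The kernel}
Set $W(x)=-1+2\Re(we^{2\pi ix_1})$ and $B=R+\hat m_0>0$. Let $\rho(x,\cdot,t)$ be the law of $X^a_{t+2\pi x_1}$. Then $\bar\rho(x,t)=m(t+2\pi x_1)$, and
\[
W\ast\bar\rho+B=R+R\cos(t+2\pi x_1).
\]
So $\rho$ is a non-stationary travelling wave solution. On the other hand, $\sup_k\Re\hat W_k<1$ and $\Phi'\chi(\Phi)\le1$. By Lemma~\ref{lm:static} and Theorem~\ref{thm:local}, each constant input has a unique stationary state, and it is locally exponentially stable.
\end{proof}

\subsection{The high noise regime}

It is conjectured in \cite[Rem.~3.6]{CRS2} that for large $\sigma$ there is at most one stationary state, and that it is homogeneous and globally stable. The next result confirms this whenever $W\le0$ or $\Phi$ is sublinear, and shows that $\hat W_0<0$ alone is not enough.

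\begin{proposition}
Let $\Phi$ be non-decreasing, Lipschitz and zero on $(-\infty,0]$. Let $\hat W_0<0$ and let $B>0$ be constant.
\begin{enumerate}
\item If $\|W_+\|_{L^1}\limsup_{u\to\infty}\Phi(u)/u<1$, then $G_0$ is globally exponentially stable for all large $\sigma$.
\item Let $\Phi(u)=u_+$ and $W(x)=-1+w\cos(2\pi x_1)$, with $w$ larger than an absolute constant. Then there is a non-homogeneous stationary state for every $\sigma>\pi B^2/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first claim, choose $\ell',b>0$ such that $\Phi(u)\le\ell'(u+b)_+$ and $\vartheta=\ell'\|W_+\|_{L^1}<1$. As $\mu(0)=\sqrt{2\sigma/\pi}$, we have $\hat W_0\mu(0)+B+b\le0$ for large $\sigma$, and then $G_0$ is stationary. Extend the drive $a\ge0$ of a solution by $0$ to negative times. Then $0\le\cM[a]-\mu(0)\le\int_0^te^{-(t-r)}a\,dr$ and $\|\bar\rho-\cM[a]\|\le e^{-t}\cD(0)$. Therefore
\[
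\|a(\cdot,t)\|_\infty\le\vartheta\int_0^te^{-(t-r)}\|a(\cdot,r)\|_\infty\,dr+Ce^{-t}\cD(0).
\]
Gr\"onwall's lemma and Lemma~\ref{lm:entropy} conclude.

For the second claim, $u_\infty=b+R\cos(2\pi x_1)$ defines a stationary state if and only if
\[
b+\int_{\T}\mu((u_\infty)_+)\,dx=B,\qquad w\int_{\T}\mu((u_\infty)_+)\cos(2\pi x_1)\,dx=R .
\]
The first equation has a unique solution $b(R)$, which is continuous in $R\ge0$. Let $J(R)$ be the resulting left-hand side of the second equation. For small $R$ we have $b(R)=B-\mu(0)<-R$, and so $J(R)=0$. Since $|\mu(u_+)-u_+|\le\mu(0)$, the ratio $b(R)/R$ tends, as $R\to\infty$, to the root $b_*\in(-1,0)$ of $b_*+\int(b_*+\cos2\pi x_1)_+\,dx=0$. Hence
\[
\frac{J(R)}R\longrightarrow w\int_{\T}(b_*+\cos2\pi x_1)_+\cos(2\pi x_1)\,dx .
\]
The integral is a positive absolute constant. If $w$ exceeds its inverse, then $J(R)=R$ for some $R>0$.
\end{proof}

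\section{Extension of the main results to the four population model}\label{sec:4}

In the grid cell model of \cite{CHS}, four densities $\rho^\beta$ solve \eqref{eq:PDE} with the drives
\begin{equation}\label{eq:four}
a^\beta=\Phi\Big(\frac14\sum_{\beta'=1}^4W^{\beta'}\ast\bar\rho^{\beta'}+B^\beta(t)\Big),\qquad W^\beta=W(\cdot-r^\beta),\qquad\beta=1,2,3,4 .
\end{equation}
The proof of Proposition~\ref{prop:exist} applies without change. We now let $\cD$ and $\cE$ denote sums over the four populations, and we set $\overline W=\frac14\sum_\beta W^\beta$. The shifts $r^\beta$ have to be small in \cite[Prop.~4.4]{CRS2}. Here they are arbitrary.

\begin{theorem}[Stability for the four population model]
For equal constant inputs, Theorems~\ref{thm:global} and~\ref{thm:local} hold for \eqref{eq:four} with $\overline W$ in place of $W$. The estimate \eqref{eq:ISS} holds for arbitrary inputs $B^\beta(t)$, with $\max_\beta|B^\beta(r)-B_\infty|$ on the right-hand side and a constant which also depends on $\|W\|$.
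\end{theorem}

\begin{proof}
For equal inputs the four drives coincide, so stationary states have four equal components. Solutions with equal components are exactly the one population solutions for the kernel $\overline W$. This transfers the claims on existence and uniqueness of stationary states, and all the negative results.

For the positive results, we may again assume that $\Phi$ is $\ell$-Lipschitz. The density $\rho^1$ solves the one population problem with kernel $\overline W$ and input $B^1(t)+b(x,t)$, where
\[
b=\frac14\sum_\beta W^\beta\ast(\bar\rho^\beta-\bar\rho^1)
\]
is continuous. Define $N$ as in Section~\ref{sec:3}, with a maximum over $\beta$. Since $|a^\beta-a^1|\le\ell|B^\beta-B^1|$, the estimate \eqref{eq:coupling} gives $\|b(\cdot,t)\|_\infty\le CNe^{-\lambda t}$ on $[0,T]$. For equal inputs it gives $\|b(\cdot,t)\|_\infty\le Ce^{-t}\cD(0)$.

In the proof of Theorem~\ref{thm:global}, the input enters only through the bound on $a(\cdot,0)-c$ and through \eqref{eq:eps}, and both remain valid. In \eqref{eq:volterra}, for small $\cD(0)$, the function $b$ adds to $g$ a term of norm at most $Cte^{-t}\cD(0)$, so that $\|g\|_\lambda\le C\cD(0)$ still holds. The same term appears in the pointwise bound on $\|n(t)\|$, where it is at most $C\cD(0)e^{-\lambda t}$. We thus obtain the same decay for $\|a^1-c\|_\infty$, and hence for all four drives. It remains to apply Lemma~\ref{lm:entropy} to each population.
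\end{proof}

\end{document}
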